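\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sh}{\hat\Sigma^{1,b}}
\newcommand{\Ph}{\hat\Pi^{1,b}}
\newcommand{\SB}{\Sigma^{1,b}}
\newcommand{\PB}{\Pi^{1,b}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\res}{{\upharpoonright}}
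\let\phi\varphi

\begin{document}

\title{On the consistency of lower bounds\\ throughout the exponential hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atserias, Buss and M\"uller proved that $V^0_2$ is consistent with
$\NEXP\not\subseteq\mathsf{P}/\poly$. Thapen strengthened both the theory and
the lower bound, and left open the case of $\NEXP\not\subseteq\coNEXP/\poly$.
We settle this case and its analogue at every level of the exponential
hierarchy: in a single model of Thapen's theory, no level is contained in its
dual, even with advice. The hard predicates need only barely superpolynomial
time. From the second level on, the separations of the hierarchy remain
consistent if we add counting modulo a prime and all true bounded statements
about $\NEXP$ predicates. At the first level they do not.
\end{abstract}

\section{Introduction}

Theories of bounded arithmetic~\cite{buss,krajicek} formalize much of
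complexity theory. To show that a lower bound is consistent with such a theory
is therefore to show that a large body of known methods cannot refute it. For
exponential-time classes a natural setting is the two-sorted theory $V^0_2$,
in which numbers play the role of inputs and bounded sets play the role of
exponentially long computations.

Atserias, Buss and M\"uller~\cite{abm} derived from the unprovability of the
pigeonhole principle that $V^0_2$ is consistent with
$\NEXP\not\subseteq\mathsf{P}/\poly$. They also lowered $\NEXP$ to classes such
as $\mathsf{NTIME}(n^{O(\log\log\log n)})$. Thapen considered the larger theory
\[
\cT := V^0_2+\forall\tilde\Sigma^{1,b}_1(\NN),
\]
which has as an axiom every true sentence saying that a $\NEXP$ predicate holds
of all numbers.

\begin{thm}[\cite{thapen}]\label{the:thapen}
$\cT$ proves neither $\NEXP\subseteq\EXP/\poly$ nor $\NEXP\subseteq\coNEXP$,
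where $\coNEXP$ is formalized without parameters.
\end{thm}

Two questions are left open in~\cite{thapen}: whether parameters can be allowed
in the second statement, and whether $\cT$ is consistent with
$\NEXP\not\subseteq\coNEXP/\poly$. We answer both positively, as the first case
of a theorem about the whole exponential hierarchy. Its $k$th level
$\Sigma^{\EXP}_k$ is formalized by the class $\Sh_k$ of formulas with $k$
alternating blocks of set quantifiers in front. Precise definitions are at the
end of this section.

\begin{thm}\label{the:main}
There is a model of $\cT$ in which $\Sh_k\not\subseteq\Ph_k/\poly$ for every
$k\ge1$. In particular, $\cT\nvdash\NEXP\subseteq\coNEXP/\poly$.
\end{thm}

The case $k=1$ contains both parts of Theorem~\ref{the:thapen}. Since
$\NEXP\subseteq\coNEXP/\poly$ is true by a census argument~\cite{bfs}, it also
shows that this theorem of complexity theory is independent of $\cT$. The model
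satisfies as well the conjectured separations
$\Sigma^{\EXP}_k\ne\Pi^{\EXP}_k$ and
$\Sigma^{\EXP}_{k+1}\not\subseteq\Sigma^{\EXP}_k/\poly$. We prove the theorem in
the following sharper form.

\begin{thm}\label{the:sharp}
There are a model $\cN\vDash\cT$, a nonstandard $n$ whose standard powers are
cofinal in $\Log$, and $\Sh_k$ formulas $\phi_k(m,n,x)$ without the smash
function, with the following property. For every $k\ge1$ and every
$m\notin\Log$, no $\Ph_k$ formula, even with number and set parameters, agrees
in $\cN$ with $\phi_k(m,n,x)$ for all $x<n$.
\end{thm}

It follows that for every reasonable superpolynomial time bound $t$ the hard
predicate can be taken in $\Sigma_k\mathsf{TIME}(t^{O(1)})$, and that it is hard
at all sufficiently large lengths. This is the full range of time bounds, since
for polynomial $t$ the set quantifiers can be eliminated. It also follows that
the theory $V^0$ of~\cite{cn} has a model in which the polynomial hierarchy is
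proper at every level, even with parameters. We give the details at the end of
Section~\ref{sec:first}.

Like the constructions of~\cite{abm,thapen}, this model is wrong about $\NEXP$,
because it contains a violation of the pigeonhole principle. Our second
construction has no such defect. For a prime $p$, the theory $\cT_p$ of
Definition~\ref{def:theories} extends $\cT$ by counting modulo $p$ and by all
true bounded statements about $\NEXP$ predicates. It proves the pigeonhole
principle for sets, and the soundness of every propositional proof system for
proofs coded by sets. The construction also handles Buss's classes $\SB_k$, in
which bounded number quantifiers may be interleaved with the set quantifiers.

\begin{thm}\label{the:second}
For every prime $p$ there is a model of $\cT_p$ in which
\begin{enumerate}
\item[(a)] $\Sh_k\not\subseteq\Ph_k/\poly$ for every $k\ge2$, and
\item[(b)] $\SB_k\not\subseteq\PB_k/\poly$ for every $k\ge1$.
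\end{enumerate}
\end{thm}

The proof uses no lower bound on propositional proofs. The range of $k$ in (a)
is optimal, and one cannot also add all true $\Sh_1$ statements about arbitrary
sets without proving $\mathsf{NP}\ne\mathsf{coNP}$; see
Proposition~\ref{pro:limits}.

The closest work we know on hierarchies is by Ko{\l}odziejczyk and Thapen. They
showed that, if factoring is hard, the strict polynomial hierarchy is infinite
in some model of $S^1_2$~\cite{kt1}. They also showed that $V^0$ does not prove
that the polynomial hierarchy collapses, without parameters, to the linear time
hierarchy~\cite{kt2}. Recently Atserias and M\"uller~\cite{am} proved that
$S^1_2$ is consistent with $\EXP\not\subseteq\mathsf{P}/\poly$. That result
concerns a deterministic class and a weaker theory, and is incomparable with
ours.

Both our proofs work by determining which sets of \emph{standard} numbers are
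definable at each level. The separations then come from the arithmetical
hierarchy theorem in the first model, and mainly from the analytical hierarchy
theorem in the second. Several ingredients are borrowed. The forcing in
Section~\ref{sec:first} is that of Paris and Wilkie~\cite{pw} and
Ajtai~\cite{ajtai}, and the use of the failure of the pigeonhole principle as a
$\NEXP$ predicate comes from~\cite{abm}. Arguments with a definable standard cut
are classical; see for example~\cite{mcaloon}. The tree of large sets in
Section~\ref{sec:second} adapts an idea of Paris and Mills~\cite{pm}, and the
way we use row sums there is related to Cook and Thapen's proof that $V^0$ does
not prove replacement~\cite{ct}.

\medskip

We now fix notation. We use Buss's language, with length $|x|$ and smash
$x\#y$, and write set variables in capitals. We put $[s]=\{0,\dots,s-1\}$, and
$x\in\Log$ means that $x$ is the length of some number. A $\SB_0$ formula has
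only bounded number quantifiers, no set quantifiers and no equalities between
sets. The theory $V^0_2$ consists of BASIC with induction and bounded
comprehension for $\SB_0$ formulas. In our models the sets are actual bounded
subsets of the number sort.

A $\Sh_k$ formula is a $\SB_0$ formula preceded by $k$ alternating, possibly
empty, blocks of set quantifiers, the first of them existential. The class
$\Ph_k$ is dual. Free variables of both sorts are allowed. Over $V^0_2$, each
block can be merged into one quantifier, and $\Sh_k$ is closed under $\wedge$,
$\vee$ and bounded existential number quantifiers (code a number as the least
element of a set). None of these operations introduces smash.

The class $\SB_k$ is the closure of $\SB_{k-1}\cup\PB_{k-1}$ under $\wedge$,
$\vee$, existential set quantifiers and both kinds of bounded number
quantifiers, and $\PB_k$ is its dual. In the standard model, $\Sh_k$ and $\SB_k$
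formulas without free set variables both define exactly the predicates in
$\Sigma^{\EXP}_k$. In models of $V^0_2$ the two classes may differ.

\begin{defi}\label{def:theories}
A \emph{$\NEXP$ formula} is a $\Sh_1$ formula with no free set variables. The
theory $\cT$ is $V^0_2$ together with all true universal closures of $\NEXP$
formulas. The theory $\cT_p$ is $V^0_2$ together with
\begin{enumerate}
\item all true universal closures of formulas built from $\NEXP$ formulas by
Boolean connectives and bounded number quantifiers;
\item the axiom that for all $X$ and $b$ some set codes a sequence
$w_0,\dots,w_b$ in $\ZZ_p$ with $w_0=0$, in which $w_{i+1}$ is $w_i+1$ if
$i\in X$ and $w_i$ otherwise.
\end{enumerate}
\end{defi}

\begin{defi}\label{def:sep}
A model satisfies $\Gamma\not\subseteq\Gamma'/\poly$ if there are a
parameter-free formula $\phi(x)$ in $\Gamma$ and some $\ell\in\Log$ such that no
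$\Gamma'$ formula with number parameters agrees with $\phi$ on $[2^\ell]$.
\end{defi}

Such a model falsifies, for every $\psi(e,x)$ in $\Gamma'$, the sentence
\[
\forall\ell{\in}\Log\ \exists e\ \forall x{<}2^\ell\,
(\phi(x)\leftrightarrow\psi(e,x)),
\]
and hence also $\exists e\forall x\,(\phi(x)\leftrightarrow\psi(e,x))$. For
$\Gamma=\Sh_1$ and $\Gamma'=\Ph_1$ these are the formalizations in the two open
questions of~\cite{thapen}. In Definition~\ref{def:sep} we could equivalently
allow $\phi$ several arguments and number parameters, since these can be coded
into~$x$.

The \emph{trace} of a formula in a model is the set of tuples of standard
numbers that satisfy it. As usual, $\Sigma^0_k$ and $\Sigma^1_k$ denote the
levels of the arithmetical and the lightface analytical hierarchy.

\section{$\Sigma^{\EXP}_k$ and $\Pi^{\EXP}_k/\poly$}\label{sec:first}

We begin with the ground model for both constructions. Consider Peano
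arithmetic together with all true $\Pi_1$ sentences and axioms making a constant
$n$ nonstandard. This theory is consistent and computable in $0'$. The
relativized low basis theorem~\cite{js} says that every nonempty $\Pi^0_1(0')$
class of infinite binary sequences has a member $H$ with
$(H\oplus0')'\le_T0''$. Applying it to the Henkin completions of the theory, we
get a countable model $M$ whose elementary diagram $D$ satisfies $D'\le_T0''$.
Since $D$ decides the truth of $\Pi_1$ sentences, we have
\begin{equation}\label{eq:low}
0'\le_T D,\qquad D'\equiv_T0'',\qquad
\Pi^0_k(D)=\Pi^0_{k+1}\ \text{ for } k\ge2 .
\end{equation}
When we speak of the complexity of a relation on $M$, we refer to this
presentation of~$M$.

An object is \emph{coded} if it is finite in the sense of $M$. Every true
universal statement with a primitive recursive matrix holds in $M$. This covers
the results of finite combinatorics that we cite. It also covers the true
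sentences in Definition~\ref{def:theories}, with set variables ranging over
coded sets, since a $\SB_0$ formula reads only a bounded part of each set. Put
\[
L=\{x\in M: x<n^c\text{ for some }c\in\NN\},\qquad I=\{x\in M:|x|\in L\}.
\]
The cut $I$ is closed under smash. It will be the number sort of our models, so
in them $\Log=L$. Both cuts are $\Sigma^0_1(D)$. If $m\notin L$, then
$m-t\notin L$ for $t\in L$, and $\lfloor m^{1/c}\rfloor\notin L$ for standard
$c\ge1$.

\medskip

A \emph{matching} is a partial injection from a set $[a+1]$ of pigeons to a set
$[a]$ of holes. Two matchings are \emph{compatible} if their union is a
matching. We write $f(\rho)$ for the number of holes that $\rho$ leaves free.

A \emph{tree} is a decision tree with leaves labelled $0$ or $1$, in which each
inner node asks for the partner of a pigeon or of a hole and has a child for
every answer. A matching \emph{determines} the value $v$ of a tree if it answers
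all the questions on some path from the root to a leaf labelled $v$, in
agreement with that path. A tree \emph{represents} a set $H$ of matchings
\emph{over} $\rho$ if every matching $\pi\supseteq\rho$ that determines the
value $1$ contains a member of $H$, and every matching $\pi\supseteq\rho$ that
determines the value $0$ is incompatible with all members of~$H$.

We use the switching lemma for matchings of~\cite{kpw,pbi}. The following is a
weak form of the versions in~\cite{beame,uf}.

\begin{lem}\label{lem:switch}
There is a constant $c$ such that the following holds. Let $t,w\ge1$ and
$\ell\ge\max(c,2t,2w)$. Let $\rho$ be a matching with $f(\rho)\ge\ell^c$, and
let $H$ be a set of matchings of size at most $t$. Choose $\rho'\supseteq\rho$
with $f(\rho')=\ell$ uniformly at random. Then with probability at least
$1-2^{-w}$, some tree of height at most $w$ represents $H$ over~$\rho'$.
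\end{lem}

From now on $a=2^n$, and all matchings and trees are coded. A \emph{condition}
is a matching $\rho$ with $f(\rho)\notin L$. A set of conditions is \emph{dense}
if every condition has an extension in it. Choose an increasing sequence of
conditions that meets each of the countably many arithmetical dense sets, and
let $G$ be the set of conditions contained in some member of the sequence. All
the dense sets used below are arithmetical, because $D$ is. For example, the
conditions that determine a given tree of height in $L$ are dense, so $G$ gives
each such tree a unique value.

Let $s\in I$ be positive and let $Y\subseteq[s]$. An \emph{$s$-name} for $Y$ is
a coded sequence $(T_i)_{i<s}$ of trees of height at most $|s|$ such that
$i\in Y$ exactly when $G$ gives $T_i$ the value $1$. A \emph{presentation} of
$Y$ is a coded sequence $(H_i)_{i<s}$ of sets of matchings, with sizes bounded
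by some $t\in L$, such that $i\in Y$ exactly when some member of $G$ contains a
member of $H_i$. It will matter that the bound on the height in an $s$-name is
fixed in advance, so that the set of all $s$-names is definable in~$M$.

\begin{lem}\label{lem:names}
A set $Y\subseteq[s]$ has a presentation if and only if it has an $s$-name.
\end{lem}

\begin{proof}
Given a name, let $H_i$ consist of the matchings formed by the answers along
paths of $T_i$ that end in the label $1$.

Conversely, take a presentation and any condition $\rho$. Apply
Lemma~\ref{lem:switch} in $M$ with $w=|s|$ and
$\ell=\lfloor f(\rho)^{1/c}\rfloor$, which is not in $L$. Since $s2^{-w}<1$,
there is a condition $\rho'\supseteq\rho$ over which every $H_i$ is represented
by a tree $T_i$ of height at most $|s|$. By density there is such a $\rho'$ in
$G$. Each $T_i$ is determined by some extension of $\rho'$ in $G$, so
$(T_i)_{i<s}$ is a name for~$Y$.
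\end{proof}

Let $\cN$ have number sort $I$, and let its sets be those that have a
presentation. Let $\PHP(m,Y)$ be a smash-free $\SB_0$ formula saying that $Y$
does not define an injection from $[m+1]$ to~$[m]$.

\begin{lem}\label{lem:model}
$\cN\vDash\cT$. For $m\in I$, we have $\cN\vDash\forall Y\,\PHP(m,Y)$ if and
only if $m\in L$.
\end{lem}

\begin{proof}
Every coded subset of $[s]$, for $s\in I$, has a presentation. Sets with
presentations are clearly closed under union, and under images and preimages by
coded maps between such intervals. They are closed under complement in $[s]$,
since we can flip the labels in an $s$-name. By induction on a $\SB_0$ formula
$\theta$ with parameters, it follows that
$\{\langle\vec z\rangle:\vec z<s,\ \theta(\vec z)\}$ is in $\cN$. This gives
comprehension.

For induction it now suffices to show that every nonempty set has a least
element. Let $(H_i)$ be a presentation of $Y$ and let $\rho$ be a condition. If
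no member of any $H_i$ is compatible with $\rho$, then $\rho\in G$ implies that
$Y$ is empty. Otherwise take, in $M$, the least $i$ such that some $h\in H_i$ is
compatible with $\rho$. Then $\rho\cup h$ is a condition, and if it is in $G$
then $i=\min Y$. So the claim follows by density. The remaining axioms of $\cT$
hold because $M$ supplies coded witnesses for them, and $\SB_0$ formulas about
coded sets have the same meaning in $M$ and in~$\cN$.

Let $m\in L$. Then $\PHP(m,Y)$ depends only on $Y\cap[s]$ for some $s\in L$. The
conditions that determine all the trees of a given $s$-name are dense. Hence
$Y\cap[s]$ is coded, and $\PHP(m,Y)$ holds.

Let $m\in I\setminus L$. By density some $\rho\in G$ has $d:=f(\rho)\le m$. List
in $M$ its free pigeons $u_0,\dots,u_d$ and its free holes $v_0,\dots,v_{d-1}$.
The set of pairs $\langle i,j\rangle$ such that some member of $G$ matches $u_i$
to $v_j$ has a presentation. By density it is an injection defined on all of
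$[d+1]$, with values in $[d]$. Extend it by $i\mapsto i-1$ for $d<i\le m$.
\end{proof}

Thus the pigeonhole principle defines $L$, and through it the standard cut. This
lets us express arithmetical properties of standard numbers.

\begin{lem}\label{lem:hard}
Let $S$ be a $\Pi^0_2$ relation if $k=1$, and a $\Sigma^0_{k+1}$ relation if
$k\ge2$. There is a smash-free $\Sh_k$ formula $\phi(m,n,\vec x)$ whose trace in
$\cN$ is $S$, for every choice of $m\in I\setminus L$.
\end{lem}

\begin{proof}
Using the $\Delta_0$ definition of the graph of exponentiation, put
\[
\mathrm{st}(u,Y):=\exists y{\le}m\,(y=n^u\wedge\PHP(y,Y)).
\]
By Lemma~\ref{lem:model}, $\forall Y\,\mathrm{st}(u,Y)$ holds exactly when $u$
is standard.

For $k=1$, write the complement of $S$ as
$\exists u\forall v\,\delta(\vec x,u,v)$ with $\delta\in\Delta_0$. For standard
$\vec x$ and $u$, the sentence $\forall v\,\delta$ is true if and only if
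$M\vDash\forall v{<}n\,\delta$. Let $\delta^*(\vec x,u)$ say that $u$ is least
such that $\forall v{<}n\,\delta(\vec x,u,v)$. Then the complement of $S$ is the
trace of the $\Ph_1$ formula
\[
\forall Y\,\exists u{<}n\,(\delta^*(\vec x,u)\wedge\mathrm{st}(u,Y)).
\]

For $k\ge2$, write $S$ as $\exists u\,Q(\vec x,u)$ with $Q\in\Pi^0_k$. Apply the
inductive hypothesis to $Q$ if $k=2$, and to its complement if $k>2$. It shows
that $Q$ is the trace of a smash-free formula $\chi$ in $\Sh_{k-1}$ or
$\Ph_{k-1}$. Then $S$ is the trace of
$\exists u{<}n\,(\forall Y\,\mathrm{st}(u,Y)\wedge\chi)$, which is equivalent to
a smash-free $\Sh_k$ formula.
\end{proof}

We now prove a matching upper bound. Set parameters do not affect it, because
their names are just elements of~$M$.

\begin{lem}\label{lem:upper}
Suppose that an arithmetical set $S\subseteq\NN$ is the trace in $\cN$ of a
$\Ph_k$ formula $\psi(x)$ with parameters of either sort. Then
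$S\in\Sigma^0_1(D)$ if $k=1$, and $S\in\Pi^0_k(D)$ if $k\ge2$.
\end{lem}

\begin{proof}
We consider only $x<n$. Write $\psi$ as $\psi_k$, where $\psi_0$ is $\SB_0$ and
$\psi_j=\forall Y_j\,\neg\psi_{j-1}$.

We may assume that $\psi_0$ has the form $\forall\vec z{<}b\ \eta$, with $\eta$
quantifier-free and $b\in I$ a parameter. To see this, first make all number
quantifiers existential, using negations, and give them a common bound $b$.
Then, working from the inside out, replace each subformula
$\exists z{<}b\ \theta(\vec z,z)$ by $U(\vec z,b)$, where $U$ is a new set, and
add the universal requirements
\[
\neg U(\vec z,0),\qquad
U(\vec z,z+1)\leftrightarrow U(\vec z,z)\vee\theta(\vec z,z).
\]
Such a set exists by comprehension, and any such set is correct by induction.
Merging the new sets into $Y_1$ preserves the meaning of $\exists Y_1\psi_0$.

Choose $s\in I$ above the values of all terms in $\eta$, for $x<n$ and
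$\vec z<b$. Only the parts of sets below $s$ matter. So by
Lemma~\ref{lem:names} we may use $s$-names for all set variables and set
parameters. Given $x$ and names for the free set variables, define:
\begin{itemize}
\item $\rho\Vdash\psi_0$ if, for all $\vec z<b$, whenever a matching
$\pi\supseteq\rho$ determines the trees for all the set atoms of $\eta(\vec z)$,
the resulting values make $\eta(\vec z)$ true;
\item $\rho\Vdash\psi_j$, for $j\ge1$, if there are no condition
$\rho'\supseteq\rho$ and $s$-name for $Y_j$ such that $\rho'\Vdash\psi_{j-1}$.
\end{itemize}
These relations are preserved when $\rho$ is extended. The first makes sense for
all matchings $\rho$, and is definable in~$M$.

We claim that $\psi_j$ holds in $\cN$ if and only if some member of $G$ forces
it. Let $j=0$. If $\rho\in G$ forces $\psi_0$, then each $\eta(\vec z)$ holds,
because some extension of $\rho$ in $G$ determines its finitely many trees. If a
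condition $\rho$ does not force $\psi_0$, take a counterexample $\vec z,\pi$, and
keep from $\pi$ only $\rho$ and the pairs used on the paths through these trees.
This adds $O(|s|)$ pairs to $\rho$, so it gives a condition, and this condition
determines that $\eta(\vec z)$ is false. Hence the conditions that force
$\psi_0$ or falsify some $\eta(\vec z)$ are dense, which proves the converse.

Let $j\ge1$. By the inductive hypothesis, $\psi_j$ fails if and only if some
member of $G$ forces $\psi_{j-1}$ for some name for $Y_j$. By definition, the
conditions that do this or that force $\psi_j$ are dense. The two cases cannot
both occur in $G$, since any two members of $G$ have a common extension. This
proves the claim.

Next we compute the complexity of forcing. Given $\rho$, consider the numbers
$f(\rho')$, where $\rho'\supseteq\rho$ is a matching that forces $\psi_0$ for
some $s$-name for $Y_1$. They form a coded set, and $\rho\Vdash\psi_1$ says that
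this set is contained in $L$. A nonempty coded set has a maximum. Therefore
\[
\rho\Vdash\psi_1\iff
\text{for some }c\in\NN,\ \ M\vDash\text{``all these numbers are below }n^c\text{''},
\]
and this relation is $\Sigma^0_1(D)$. Being a condition is $\Pi^0_1(D)$. So
forcing $\psi_2$ is expressed by universal quantifiers followed by a disjunction
of a $\Sigma^0_1(D)$ and a $\Pi^0_1(D)$ relation, and is $\Pi^0_2(D)$.
Inductively, forcing $\psi_j$ is $\Pi^0_j(D)$ for all $j\ge2$.

Finally, suppose that $S$ is not in the stated class. Then for every condition
$\rho$ the set $\{x\in\NN:\rho\Vdash\psi_k(x)\}$ differs from $S$. So either
$\rho$ forces $\psi_k(x)$ for some standard $x\notin S$, or some extension of
$\rho$ forces $\psi_{k-1}(x)$ for some $x\in S$ and some name for $Y_k$. The
conditions of these two kinds thus form a dense set, which is arithmetical
because $S$ is. One of them is in $G$, so by the claim the trace of $\psi$ is
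not~$S$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{the:sharp} and~\ref{the:main}]
Let $S_1$ be $\Pi^0_2$-complete, and for $k\ge2$ let $S_k$ be
$\Sigma^0_{k+1}$-complete. Let $\phi_k$ be the formula that
Lemma~\ref{lem:hard} gives for $S_k$.

For $k\ge2$ we have $S_k\notin\Pi^0_k(D)$ by~\eqref{eq:low}. The set $S_1$ is
$\Pi^0_1(D)$, because $0'\le_TD$. If it were also $\Sigma^0_1(D)$, we would have
$D'\le_T0''\le_TD$, which is impossible. So by Lemma~\ref{lem:upper}, for no $k$
is $S_k$ the trace of a $\Ph_k$ formula with parameters. This proves
Theorem~\ref{the:sharp}. Theorem~\ref{the:main} follows by coding $m$, $n$ and
$x$ into one input.
\end{proof}

We spell out the two consequences mentioned in the introduction. Let $t$ be
computable in time polynomial in $\ell$, with
$\ell^{\omega(1)}\le t(\ell)\le2^\ell$. Consider the predicate that holds of a
number $y$ of length $\ell$ if
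\[
y=2^{\ell-1}+\langle n',x\rangle
\quad\text{for some } n',x\le\ell \text{ with } \phi_k(t(\ell),n',x).
\]
Since $\phi_k$ is smash-free, this predicate is in
$\Sigma_k\mathsf{TIME}(t^{O(1)})$. For each standard $c$, a true $\Pi_1$
sentence says that $t(\ell)\ge\ell^c$ from some standard point on. So in $\cN$
we have $t(\ell)\notin L$ at every length $\ell\ge n$. By
Theorem~\ref{the:sharp}, at no such length is the predicate $\Ph_k$, even with
parameters.

Secondly, if we forget smash and equip each set with its length, $\cN$ becomes a
model of $V^0$. There $\phi_k$ is equivalent to a $\Sigma^B_k$ formula, while
every $\Pi^B_k$ formula with parameters translates into a $\Ph_k$ formula with
parameters. So this model satisfies $\Sigma^p_k\not\subseteq\Pi^p_k/\poly$ for
all $k\ge1$.

\section{$\Sigma^{\EXP}_k$ and the true theory of $\NEXP$}\label{sec:second}

We turn to Theorem~\ref{the:second}, keeping $M$, $D$, $n$, $L$ and $I$. Fix a
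prime $q\ne p$. We will add to $I$ continuum many matrices over $\ZZ_q$. Each
single row will be coded, so that its sum can be certified in the model, but the
sequence of row sums will be an arbitrary sequence of zeros and ones. Set
quantifiers will then simulate quantifiers over all subsets of~$\NN$.

A \emph{circuit} is a coded circuit of standard depth and of size in $I$, with
constants, negations, and unbounded fan-in $\wedge$, $\vee$ and $\mathrm{MOD}_p$
gates. It may have many outputs, and we identify its output string with a set.
Elements of $\ZZ_q$ are written with a fixed number of bits. If the set
arguments of a $\SB_0$ formula are computed by circuits then, by the usual
translation, so is its truth table on any interval $[s]$ with $s\in I$.

Probabilities are calculated in $M$. A probability is \emph{noticeable} if it is
at least $1/s$ for some $s\in I$.

We use the Razborov--Smolensky theorem~\cite{razborov,smolensky}: for every $d$
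there is $c$ such that, for all $m\ge c$, any depth $d$ circuit with the above
gates that decides whether the sum of $m$ bits is divisible by $q$ has size at
least $2^{m^{1/c}}$. So for $m\notin L$, no circuit in our sense decides this.

\begin{lem}\label{lem:sum}
Let $m\in I\setminus L$. Let $C(y,w)$ be a circuit with one output, where
$y\in\ZZ_q^m$ and $w$ is another vector over $\ZZ_q$. Suppose that $C$ accepts a
uniformly random input with noticeable probability. Then for each $j\in\ZZ_q$,
it accepts with noticeable probability conditioned on $\sum y=j$.
\end{lem}

\begin{proof}
Let $J$ be the set of $j$ for which the conclusion holds. It is nonempty.
Suppose that $J\ne\ZZ_q$. Choose $s\in I$ such that the conditional probability
is at least $1/s$ for each $j\in J$, and put $K=qm$. For $j\notin J$ the
conditional probability is below $1/(2sK)$.

A \emph{trial} on $y$ evaluates $C(y+z,w)$, where $w$ is uniform and $z$ is a
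uniform vector with sum $0$. Take the conjunction of $K$ disjunctions, each of
$sK$ trials, with all trials independent. If $\sum y\in J$, this rejects with
probability at most $Ke^{-K}\le2^{-K}$. If $\sum y\notin J$, it accepts with
probability at most $2^{-K}$. Since $2^{-K}<q^{-m}$, some fixed choice of the
random vectors gives a circuit that decides, for all $y$, whether $\sum y\in J$.

As $q$ is prime, $J$ is not invariant under any nonzero translation. So
$\sum y=0$ if and only if $j+\sum y\in J$ for all $j\in J$. Hence a circuit
decides whether $\sum y=0$, contradicting the Razborov--Smolensky theorem.
\end{proof}

Enumerate the countable set $[n]$ without repetition as $e_0,e_1,\dots$. Choose
$m_0\ge m_1\ge\cdots$ in $I\setminus L$ so that every element of $I\setminus L$
exceeds some $m_t$. A \emph{matrix} is a coded $n\times m_0$ matrix over
$\ZZ_q$. Enumerate also the circuits whose input is a standard number of
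matrices. All three sequences can be taken computable in $D'$. For $t\in\NN$,
call a position $(i,j)$ \emph{free at stage $t$} if
$i\notin\{e_0,\dots,e_{t-1}\}$ and $j<m_t$.

\begin{lem}\label{lem:tree}
There is a $D'$-computable sequence $(P_t)_{t\in\NN}$, where $P_t$ is a coded set
of tuples $(x_\sigma)_{\sigma\in\{0,1\}^t}$ of matrices, with the following
properties.
\begin{enumerate}
\item[(i)] Membership in $P_t$ is decided by a circuit.
\item[(ii)] For each $\sigma$, the entries of $x_\sigma$ that are not free at
stage $t$ are constant on $P_t$. For $i<t$, row $e_i$ of $x_\sigma$ has sum
$\sigma(i)$.
\item[(iii)] If these constant entries are completed uniformly at random, the
resulting tuple is in $P_t$ with noticeable probability.
\item[(iv)] If we take a member of $P_{t+1}$ and choose one of
$x_{\sigma0},x_{\sigma1}$ for each $\sigma\in\{0,1\}^t$, we obtain a member of
$P_t$.
\item[(v)] If $C$ is among the first $t$ circuits and
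$\sigma_1,\dots,\sigma_j\in\{0,1\}^t$, then
$\min C(x_{\sigma_1},\dots,x_{\sigma_j})$ is constant on $P_t$. Here
$\min\emptyset=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_0$ contain all matrices. Given $P_t$, we build $P_{t+1}$ in four steps.

First, take all tuples that satisfy (iv). If an event $E(x,w)$ has probability
$\epsilon$, where $x$ and $w$ are independent, and $x'$ is an independent copy of
$x$, then $E(x,w)\wedge E(x',w)$ has probability at least $\epsilon^2$ by the
Cauchy--Schwarz inequality. Apply this to each of the $2^t$ matrices in turn.
Since $t$ is standard, our set has noticeable probability when the positions
free at stage $t$ are filled at random. It is decided by a conjunction of a
standard number of copies of the circuit for~$P_t$.

Second, treat each $\tau\in\{0,1\}^{t+1}$ in turn. Apply Lemma~\ref{lem:sum}
with $y$ the $m_t$ free entries in row $e_t$ of $x_\tau$, and $w$ all other
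entries not yet fixed. The probability remains noticeable when we condition on
the whole row having sum $\tau(t)$. By averaging, we can fix $y$ to a value that
gives this sum and keeps the probability noticeable.

Third, fix all remaining entries in the columns $j\ge m_{t+1}$. By averaging,
this can be done without decreasing the probability.

Fourth, for each of the finitely many instances of (v) in turn, restrict to the
tuples on which the minimum takes its most frequent value. A circuit can check
this, and each restriction divides the probability by at most an element of~$I$.

So a suitable $P_{t+1}$ exists. Properties (i)--(v) can be checked using $D'$,
so we can find one by search.
\end{proof}

We call elements of $\{0,1\}^{\NN}$ \emph{reals}. For a list
$\vec r=(r_1,\dots,r_j)$ of pairwise distinct reals, let $P_t(\vec r)$ be the
projection of $P_t$ to the coordinates $r_1\res t,\dots,r_j\res t$. Once these
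prefixes are distinct, the sets $P_t(\vec r)$ are nonempty and decrease with
$t$, by (iii) and (iv). Say that a property of $\vec x$ \emph{holds at $\vec r$}
if it holds throughout $P_t(\vec r)$ for all large $t$. By (v), for every
circuit $C$ the number $\min C(\vec x)$ has a fixed value at $\vec r$. In
particular, if a property is decided by a circuit, then exactly one of it and
its negation holds at $\vec r$. Define
\[
C(\vec r)=\{i\in I:\ \text{``}i\in C(\vec x)\text{'' holds at }\vec r\,\}.
\]
Let $\cK$ have number sort $I$, and let its sets be all the sets $C(\vec r)$.
Constant circuits give every coded subset of $[s]$, for $s\in I$. By adding
dummy arguments, we can write any finitely many sets using the same list
$\vec r$.

\begin{lem}\label{lem:los}
For $\theta\in\SB_0$ and $\vec z\in I$, we have
$\cK\vDash\theta(\vec z,\vec C(\vec r))$ if and only if
$\theta(\vec z,\vec C(\vec x))$ holds at $\vec r$. Moreover $\cK\vDash\cT_p$.
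\end{lem}

\begin{proof}
The equivalence is proved by induction on $\theta$. Atomic formulas and
conjunctions are immediate. Negation is handled by the fact that a circuit
decides $\theta(\vec z,\vec C(\vec x))$. If $\exists y{<}s\ \theta$ holds at
$\vec r$, consider the circuit that outputs the set of witnesses $y<s$. Its
minimum has a fixed value at $\vec r$, and this value is a witness in $\cK$. The
converse direction is clear.

Each induction axiom is a $\SB_0$ formula true in $M$ of all coded sets, so it
holds in $\cK$. Comprehension and the axiom for counting modulo $p$ hold because
circuits compute the required sets.

Finally, a $\NEXP$ formula with arguments in $I$ has the same truth value in
$\cK$ as in $M$. Indeed, a coded witness gives a witness in $\cK$. Conversely, a
witness $C(\vec r)$ gives the coded witness $C(\vec x)$, for any
$\vec x\in P_t(\vec r)$ with $t$ large. This agreement is preserved by
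connectives and bounded number quantifiers. So the true sentences in $\cT_p$,
which hold in $M$, also hold in~$\cK$.
\end{proof}

We read any set $X$ as an array over $\ZZ_q$: its entry at $(i,j)$ is the least
$v<q$ with $\langle i,j,v\rangle\in X$, or $0$ if there is none. Let
$\Sum_m(X,i,v)$ be the $\Sh_1$ formula saying that some set lists the partial
sums of the first $m$ entries of row $i$, and that the last of these sums is
$v$. By induction in $\cK$, this holds for at most one $v$. We say that $X$
\emph{$m$-represents} a set $A\subseteq[n]$ if $\Sum_m(X,i,1)$ holds for all
$i\in A$ and $\Sum_m(X,i,0)$ holds for all other $i<n$. Here $A$ is an arbitrary
subset, which need not be coded or belong to $\cK$.

When $m=m_0$ we omit it. Put
\begin{align*}
\Rep(X)&:=\forall i{<}n\,(\Sum(X,i,0)\vee\Sum(X,i,1)),\\
\Ind(X)&:=\Rep(X)\wedge\Sum(X,0,1)\wedge
\forall i{<}n{-}1\,(\Sum(X,i,0)\vee\Sum(X,i+1,1)).
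\end{align*}
The first formula says that $X$ represents some set. The second says that this
set contains $0$ and is closed under successor within $[n]$. Both formulas are
$\SB_1$, and both are equivalent to $\Ph_2$ formulas.

\begin{lem}\label{lem:rep}
For every $m\in I\setminus L$, every subset of $[n]$ is $m$-represented in
$\cK$. Within $[n]$, the standard cut is defined by a $\Ph_2$ formula $\nu_1$
and also by a $\PB_1$ formula $\nu_2$, each with only number parameters.
\end{lem}

\begin{proof}
Given $A$, define the real $r$ by $r(i)=1$ if and only if $e_i\in A$. Choose $t$
with $m_t<m$. On $P_t(r)$, the columns of $x$ from $m_t$ on are constant. Let
$C(x)$ consist of the first $m_t$ columns of $x$, then the sum of those constant
columns, then zeros. This is computed by a circuit, and on $P_t(r)$ it has the
same row sums as $x$. By (ii), for each $i$, row $e_i$ of $C(x)$ is a fixed
coded vector at $r$, with sum $r(i)$. Its sequence of partial sums is coded, and
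so belongs to $\cK$. Thus $C(r)$ $m$-represents~$A$.

In particular $\NN$ is represented, so we can take
\[
\nu_2(u):=\forall X\,(\Ind(X)\rightarrow\neg\Sum(X,u,0)).
\]

Let $U(y)$ be the $\Ph_2$ formula saying that for every $X$ there is a single
set $W$ that lists, for all $i<n$, the partial sums of the first $y$ entries of
row $i$. If $y\in L$ then $U(y)$ holds, because any function of $y$ entries has
a disjunctive normal form of size in $I$. If $y\in I\setminus L$ then $U(y)$
fails. For otherwise, taking an $X$ that $y$-represents $\NN$, we would obtain
from $W$ a $\SB_0$ definition of $\NN$, contradicting induction. So we can take
$\nu_1(u)$ to say that $n^u\le m_0$ and $U(n^u)$.
\end{proof}

In the next two lemmas and the proof that follows them, traces are taken in
$\cK$, and formulas may have number parameters but no set parameters.

\begin{lem}\label{lem:analytic}
Let $k\ge1$ and let $S\subseteq\NN$ be $\Sigma^1_k$. Then $S$ is the trace of a
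$\Sh_{k+2}$ formula. If $k\ge2$, it is also the trace of a $\SB_k$ formula. The
same is true for $k=1$ if some $\SB_1$ formula defines $\NN$ within~$[n]$.
\end{lem}

\begin{proof}
By the normal form theorem there is $\delta\in\Delta_0$ such that
\[
x\in S\iff
\exists A_1\neg\exists A_2\cdots\neg\exists A_k\ \forall u\,\exists v\
\delta(x,u,v,A_1\res v,\dots,A_k\res v).
\]
Here the $A_j$ range over subsets of $\NN$, and $A\res v$ is the number below
$2^v$ whose bits are given by~$A$.

Let $\mathrm{Init}(X,v,a)$ be the $\Sh_1$ formula saying that $|a|\le v$ and that
a single set lists the partial sums of each row $i<v$ of $X$, ending in the
$i$th bit of $a$. If $X$ represents $A$ and $v$ is standard, this holds exactly
when $a=A\res v$, since finitely many witnesses can be joined into one. Let $\mu$
be the formula
\[
\forall u{<}n\,\Big[\Sum(Z,u,0)\vee\exists v,\vec a{<}n\,
\Big(\Sum(Z,v,1)\wedge\delta(x,u,v,\vec a)\wedge
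\bigwedge_{j=1}^k\mathrm{Init}(X_j,v,a_j)\Big)\Big].
\]
If $Z$ represents $\NN$, each $X_j$ represents $A_j$, and $x$ is standard, then
$\mu$ expresses the part $\forall u\exists v\,\delta$ of the normal form for the
sets $A_j\cap\NN$. Like $\Rep$, the formula $\mu$ is $\SB_1$ and is equivalent
to a $\Ph_2$ formula. Hence
\[
\Theta(x,Z):=\exists X_1\big(\Rep(X_1)\wedge\neg\exists X_2\big(\Rep(X_2)\wedge
\cdots\neg\exists X_k(\Rep(X_k)\wedge\mu)\cdots\big)\big)
\]
is equivalent both to a $\SB_k$ formula and to a $\Sh_{k+2}$ formula. By
Lemma~\ref{lem:rep}, if $Z$ represents $\NN$ then, for standard $x$,
$\Theta(x,Z)$ holds exactly when $x\in S$.

Now let $\nu$ be any formula that defines $\NN$ within $[n]$. Then $S$ is the
trace of
\[
\exists Z\,\big(\Ind(Z)\wedge\forall u{<}n\,(\Sum(Z,u,0)\vee\nu(u))
\wedge\Theta(x,Z)\big),
\]
since the first two conjuncts say exactly that $Z$ represents $\NN$. The three
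claims follow by taking for $\nu$, respectively, $\nu_1$, $\nu_2$ and the
assumed $\SB_1$ formula.
\end{proof}

\begin{lem}\label{lem:upper2}
For $k\ge1$, the trace of a $\SB_k$ formula or of a $\Sh_{k+2}$ formula is
$\Sigma^1_k$. The trace of a $\Sh_2$ formula is $\Sigma^0_2(D')$.
\end{lem}

\begin{proof}
A \emph{description} of a tuple of sets of $\cK$ is a pair $(\vec C,\vec r)$ as
above, with the reals pairwise distinct. We regard it as one element of
$\NN^{\NN}$. A description can be extended to include any further set, by
appending a circuit and finitely many reals. Being a description, and being such
an extension, are arithmetical properties.

By Lemma~\ref{lem:los}, we can evaluate a $\SB_0$ formula using $D'$ and a
description of its set arguments. We search for a $t$ such that the prefixes
$r_i\res t$ are distinct and the formula has a constant truth value on
$P_t(\vec r)$. Number quantifiers of $\cK$ range over a $D'$-computable subset
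of $M$, so they become arithmetical quantifiers. Set quantifiers become
quantifiers over extensions of the current description. Since $D'$ is
arithmetical, and $\Sigma^1_k$ is closed under both kinds of number quantifiers,
every $\SB_k$ formula becomes a $\Sigma^1_k$ relation.

For the classes $\Sh_k$ we show that the two innermost set quantifiers are
arithmetical. Fix a description $\gamma$ of the free set variables. Call a
\emph{finite extension} of $\gamma$ a choice of a new circuit, a number
$t\in\NN$, and prefixes of length $t$ for the new reals, such that all prefixes
of length $t$, old and new, are distinct. Every continuation of these prefixes
gives an extension of $\gamma$, and every extension arises in this way.

For $\theta\in\SB_0$, the formula $\exists Y\theta$ holds if and only if, for
some finite extension, $\theta$ is true throughout the corresponding projection
of $P_t$. So $\Sh_1$ formulas are $\Sigma^0_1(D'\oplus\gamma)$, uniformly.

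Now let $\chi$ be $\Ph_1$. Then $\exists Y\chi$ holds if and only if some finite
extension has a continuation that satisfies $\chi$. By the previous paragraph,
these continuations form a $\Pi^0_1(D'\oplus\gamma)$ class in a finite power of
Cantor space, uniformly. By K\"onig's lemma, the statement that this class is
nonempty is $\Pi^0_1(D'\oplus\gamma)$. So $\Sh_2$ formulas are
$\Sigma^0_2(D'\oplus\gamma)$, uniformly. Each further block of set quantifiers
adds one quantifier over descriptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:second}]
We use the model $\cK$. By Lemmas~\ref{lem:analytic} and~\ref{lem:upper2}, the
subsets of $\NN$ that are traces of $\Sh_{k+2}$ formulas are exactly the
$\Sigma^1_k$ sets, for $k\ge1$. The same holds of $\SB_k$ formulas for $k\ge2$.
Since $\Sigma^1_k\not\subseteq\Pi^1_k$, this proves (a) for $k\ge3$ and (b) for
$k\ge2$.

Suppose that (b) fails for $k=1$. Then $\nu_2$ is equivalent on $[n]$ to a
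$\SB_1$ formula. By Lemma~\ref{lem:analytic}, every $\Sigma^1_1$ set is the
trace of a $\SB_1$ formula, and hence, by our supposition, of a $\PB_1$ formula.
Lemma~\ref{lem:upper2} now gives $\Sigma^1_1\subseteq\Pi^1_1$, a contradiction.

Suppose that (a) fails for $k=2$. Then the traces of $\Sh_2$ formulas are closed
under complement, and $\nu_1$ is equivalent on $[n]$ to a $\Sh_2$ formula. Using
$\exists u{<}n\,(\nu_1(u)\wedge\cdots)$, we see that these traces are also
closed under projection. They include the $\Delta_0$ relations, so they include
all arithmetical relations. But by Lemma~\ref{lem:upper2} they all lie in
$\Sigma^0_2(D')=\Sigma^0_4$, a contradiction.
\end{proof}

We close with the limits of these results.

\begin{prop}\label{pro:limits}
\leavevmode
\begin{enumerate}
\item No model of $\cT_p$ satisfies $\Sh_1\not\subseteq\Ph_1/\poly$.
\item Let $\cT^+$ be $V^0_2$ together with all true universal closures of
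$\Sh_1$ formulas, where free set variables are now allowed. If
$\mathsf{NP}=\mathsf{coNP}$, then over $\cT^+$ every $\SB_k$ formula is
equivalent both to a $\Sh_1$ formula and to a $\Ph_1$ formula.
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 is the census argument. Let $\phi$ be a $\NEXP$ formula, and let $e$ be
the number of $x<b$ that satisfy it. For $x<b$, the formula $\phi(x)$ fails if
and only if there are $e$ distinct numbers below $b$, all different from $x$,
that satisfy $\phi$. This is a $\NEXP$ property of $(b,e,x)$. So for some
$\Ph_1$ formula $\psi$ the sentence
$\forall b\,\exists e{\le}b\,\forall x{<}b\,(\phi(x)\leftrightarrow\psi(b,e,x))$
is true, and it is an axiom of~$\cT_p$.

For item 2, recall that $\Sh_1$ formulas define the properties that are in
$\mathsf{NP}$ when the numbers are written in unary and the sets are written as
strings, of a length given by a term. If $\mathsf{NP}=\mathsf{coNP}$, then for
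each $\Sh_1$ formula $\phi$ some $\Sh_1$ formula $\phi'$ defines its complement
in the standard model. The universal closures of $\phi\vee\phi'$ and of
$\neg(\phi\wedge\phi')$ are both logically equivalent to axioms of $\cT^+$. So
over $\cT^+$ the class $\Sh_1$ is closed under negation. It is also closed under
conjunction, bounded existential number quantifiers and existential set
quantifiers, and the claim follows.
\end{proof}

Thus all levels can be separated over $\cT$, exactly the levels $k\ge2$ of the
hierarchy $\Sh_k$ can be separated over $\cT_p$, and separating any level over
$\cT^+$ would prove $\mathsf{NP}\ne\mathsf{coNP}$.

Two questions remain that we cannot answer. The first mixes the two
formalizations. Lemmas~\ref{lem:analytic} and~\ref{lem:upper2} show that $\cK$
satisfies $\Sh_{k+2}\not\subseteq\PB_k/\poly$, and we do not know whether some
model of $\cT$ satisfies $\Sh_k\not\subseteq\PB_k/\poly$ for all $k$. The second
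is whether any of these lower bounds is consistent with $V^1_2$. Our method does
not reach that theory, since in both of our models a $\Sh_1$ or $\Ph_1$ formula
with parameters defines a proper cut.

\end{document}
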